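\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dk}{\frac{dk}{(2\pi)^{\nu}}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\Large\bf Equations of state for simple liquids beyond the lowest
Gaussian approximation, with a universal error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian equivalent representation gives an equation of state for bounded
potentials with Fourier coefficients of both signs, but no estimate of its
error. We prove that, in the thermodynamic limit, the free energy per particle
equals the Gaussian expression plus an explicit two-loop term up to $C\eps^3$.
Here $\eps$ is the strength of the potential in units of the temperature. The
constant depends only on the margin by which the uniform state minimizes the
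mean-field functional, and not otherwise on the density, the temperature, the
dimension or the potential. A screened form of the bound gives high-density
asymptotics at any fixed temperature for positive definite potentials. We also
bound the errors of the pressure and of the structure factor, and estimate the
average sign of the functional integral.
\end{abstract}

\maketitle

\section{Introduction}

Outside the dilute regime, the thermodynamics of a classical fluid is usually
computed from approximate partition functions. The accuracy of these
approximations is rarely known from the theory itself.

In this paper we determine the accuracy of one such approximation, the lowest
order of the Gaussian equivalent representation (GER), and prove a formula
which is one order better. A single inequality covers the long-range and the
high-density limits.

The GER is due to Efimov and Ganbold \cite{EG}. It was applied to repulsive
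fluids in \cite{EN} and to the sign problem in \cite{Bae}. Bolmatov \cite{Bol}
extended it to potentials with repulsive and attractive parts, and obtained an
equation of state by dropping the non-Gaussian factor. His result amounts to
the random phase approximation, an identification known for related variational
schemes \cite{Fry}. For soft particles this approximation has long been argued
to become exact at high density \cite{Lik}. Its corrections, including the
two-loop term used below, are known as formal series \cite{HLSB,CPM}.

Less has been proved. The mean-field term is exact in the van der Waals limit
\cite{LP}, and dimension-free bounds on the mean-field error are available for
spin systems \cite{EA}. Gaussian behavior has been established for particular
Coulomb systems \cite{BFK}. For repulsive potentials the pressure is analytic up
to a spectral threshold \cite{Gob}. The Gaussian determinant is known to be the
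limit of the partition function for $N\to\infty$ at coupling $1/N$ in a fixed
volume or background \cite{BB}, and this was recently extended to singular
kernels \cite{DJ,DGR,WZ}. We do not treat singular kernels. Our estimate,
however, holds in the thermodynamic limit, goes one order past the determinant,
allows attraction up to the mean-field transition, and is uniform over
potentials. We know of no earlier bound with these properties.

The proof uses no cluster expansion. We write the free energy as the cost of
placing the particles one at a time, as in Dupuis and Ellis \cite{DE}, and
construct a nearly optimal placement rule. The strategy of subtracting an
explicit control and bounding the rest by coercivity is borrowed from Barashkov
and Gubinelli \cite{BG}.

\section{The equations of state and their accuracy}

Consider $N$ particles in a periodic cube $\Lambda$ of dimension $\nu$, with the
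potential $V(x)=|\Lambda|^{-1}\sum_k\tilde V(k)e^{ikx}$ and the partition
function
\begin{equation}
Z=\int_\Lambda\frac{dx_1}{|\Lambda|}\dots\int_\Lambda\frac{dx_N}{|\Lambda|}
\exp\Big[-\beta\sum_{i<j}V(x_i-x_j)\Big].
\end{equation}
The function $\tilde V$ is real, even and continuous. We fix an even continuous
majorant $\tilde U\ge|\tilde V|$ which is $O(|k|^{-\nu'})$ for some $\nu'>\nu$.
This decay is used only to pass from sums to integrals. For the splitting
$V=V_1-V_2$, $\tilde V_{1,2}\ge0$, of \cite{Bol} one may take
$\tilde U=\tilde V_1+\tilde V_2$. By $f$ we denote any limit point of
$-|\Lambda|^{-1}\ln Z$ as $|\Lambda|\to\infty$ and $N/|\Lambda|\to n$.

The screened potential and the screened self-energy at density $r$ are
\begin{equation}
\tilde{\cal D}_r(k)=\frac{\beta\tilde V(k)}{1+r\beta\tilde V(k)},\qquad
\eps(r)=\int\dk\,\frac{\beta\tilde U(k)}{1+r\beta\tilde U(k)},\qquad
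\eps=\eps(0).
\end{equation}
We shall compare $f$ with the sum of
\begin{align}
f_G&=\frac{\beta n^2}{2}\tilde V(0)
+\frac12\int\dk\big[\ln(1+n\beta\tilde V)-n\beta\tilde V\big],\label{fG}\\
f_2&=\frac{n^2}{12}\int_{\mathbb R^\nu}dx\,{\cal D}_n(x)^3.\label{f2}
\end{align}
The first of these is the result of \cite{Bol}. Indeed, in the variable
$a=c/\beta\tilde V_1(0)$ the function $R(c)$ of that paper reads
\[
n\ln\frac na-n+a+\beta\tilde V(0)\Big(\frac{a^2}2-na\Big)
+\frac12\int\dk\big[(a-n)\tilde{\cal D}_a-\ln(1+a\beta\tilde V)
+n\beta\tilde V\big].
\]
(We give its term $M_1$ the sign required by the formula for $\ln z$ in
\cite{Bol}; the final expression there has the opposite sign.) The derivative
in $a$ contains the factor $a-n$, and the value at $a=n$ is $-f_G$.

From now on integrals over the box are normalized, $\int1=1$. Put
$\ell(y)=(1+y)\ln(1+y)-y$. Our hypothesis is that the uniform state minimizes
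the mean-field functional with a margin $\eta\in(0,\frac12]$:
\begin{equation}\label{S}
(1-\eta)\int\ell(y)+\frac{\beta N}{2|\Lambda|}
\sum_k\big[\tilde V(k)-\eta\tilde U(k)\big]|y_k|^2\ge0
\end{equation}
for all bounded $y=\sum_k y_ke^{ikx}\ge-1$ with $\int y=0$. If
$\tilde V=\tilde U\ge0$, this holds with $\eta=\frac12$ at all densities and
temperatures. The general case is discussed after the proof.

\head{Theorem 1.} {\it Let (\ref{S}) hold along the sequence of boxes. Then, for
any $\bar\eps>\eps$,
\begin{equation}\label{main}
|f-f_G-f_2|\le C(\eta,\bar\eps)\,{\cal E},\qquad
{\cal E}=\int_0^n\eps(r)^3dr .
\end{equation}
Moreover, with constants which depend on $\eta$ alone,
\begin{equation}\label{main2}
|f-f_G-f_2|\le C(\eta)\,n\eps^3,\qquad |f-f_G|\le C(\eta)\,n\eps^2 .
\end{equation}}

We derive this from a bound for the finite system. Let
$w_k=\beta\tilde V(k)/|\Lambda|$ and $u_k=\beta\tilde U(k)/|\Lambda|$ for
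$k\ne0$, and $w_0=u_0=0$. The kernels $w$ and $u$ with these Fourier coefficients
act by convolution. For functions or measures we write
$(a\,w\,b)=\iint a(x)w(x-x')b(x')$. With $M=\sum_j\delta_{x_j}$, define
\begin{gather*}
F=-\ln\int dx_1\dots dx_N\,e^{-\frac12(MwM)},\qquad
D_{[s]}=\frac{w}{1+sw},\qquad \eps_s=\sum_k\frac{u_k}{1+su_k},\\
F_1=\frac12\sum_k\ln(1+Nw_k),\qquad
F_2=\frac{N^2}{12}\int D_{[N]}(x)^3,\qquad \omega=\max_ku_k .
\end{gather*}
Condition (\ref{S}) becomes
$(1-\eta)\int\ell(y)+\frac N2(y[w-\eta u]y)\ge0$. Taking for $y$ a small plane
wave, and interpolating linearly in $s$, we find
\begin{equation}\label{lin}
1+sw_k\ge\eta(1+su_k),\qquad 0\le s\le N .
\end{equation}
In particular $|F_1|\le N\eps_0/2\eta$ and $|F_2|\le N\eps_N^2/\eta^3$.

\head{Theorem 2.} {\it If (\ref{S}) holds and $\eps_0\le\bar\eps$, then
\begin{equation}\label{fin}
|F-F_1-F_2|\le C(\eta,\bar\eps)\,{\cal E}_N,\qquad
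{\cal E}_N=\sum_{m=0}^{N-1}\eps_m^3+N\omega^{1/2}.
\end{equation}}

The proof makes no use of geometry and applies on any compact metrizable abelian
group. We may assume $\bar\eps\ge1$. In the proof, constants $C$ depend only on
$\eta$, $\bar\eps$ and their subscripts.

\head{Sequential placement.} Let $x_j$ be drawn from a bounded probability
density $p_j(x)$ which depends on $x_1,\dots,x_{j-1}$. We write $\E_j$ for the
expectation given these $j-1$ points, and $\av{a}=\E\int a(x)$. The Gibbs
variational principle and the chain rule for entropy give
\begin{equation}\label{var}
F=\min_{p_1,\dots,p_N}\Phi,\qquad
\Phi=\sum_{j=1}^N\av{\ell(p_j-1)}+\frac12\E(MwM).
\end{equation}
The minimum is attained by the conditional densities of the Gibbs measure.

At step $j$ we always write $m=N-j$, and
\[
D_j=D_{[m]},\qquad d_j=\eps_m,\qquad \sigma_j=\int D_j(x)^2 .
\]
Thus particle $j$ is screened by the $m$ particles still to be placed. Note that
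$d_j$ increases with $j$. Put $\theta=\eta/2$ and
$A=2\exp(1+32\bar\eps/\eta^2)$. We split the noise of step $j$ according to the
size of $p_j$:
\[
q_j=p_j{\bf 1}_{\{p_j\le A\}},\qquad
b_j={\bf 1}_{\{p_j(x_j)\le A\}}\delta_{x_j}-q_j,\qquad
b_j^+=\delta_{x_j}-p_j-b_j .
\]
Then $\E_jb_j=\E_jb_j^+=0$. Starting from $g_1=h_1=H_1=0$, we define the fields
\begin{gather}
\xi_j=D_jb_j,\qquad \lambda_j=mD_j(h_j\xi_j),\qquad
\Delta_j=(1-h_j)\xi_j+\lambda_j,\label{inc}\\
g_{j+1}=g_j+\Delta_j,\qquad h_{j+1}=h_j+\chi_j\Delta_j,\qquad
H_{j+1}=H_j+\xi_j+\lambda_j .
\end{gather}
Here $\chi_j(x)=1$ if $|h_j(x)|\le\eta/8$ and $d_j\le\eta^3/48$, and
$\chi_j(x)=0$ otherwise. For each $x$ the fields $g$, $h$, $H$ are martingales,
and $h$ is $g$ stopped before it becomes large. We check in the Appendix that
$|h_j|\le\theta/2$. Hence $h_j^\circ=h_j-\int h_j$ obeys $|h_j^\circ|\le\theta$.

The proposed placement rule is $p_j=1-h_j^\circ$. The deviation of an arbitrary
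rule from it is measured by
\[
y_j=\frac{p_j-1+h_j^\circ}{1+\theta}\ge-1,\qquad \int y_j=0,\qquad
\Gamma_j=\av{\ell(y_j)} .
\]
Since $1+y_j\ge p_j/2$, we have $\ell(y_j)\ge\frac12p_j[\ln(A/2)-1]$ wherever
$p_j>A$. Therefore
\begin{equation}\label{alpha}
\alpha_j\equiv\av{p_j-q_j}\le\frac{\eta^2}{16\bar\eps}\,\Gamma_j .
\end{equation}

Up to a constant function, which $w$ and $u$ annihilate, $M=X+Y+R+B$, where
\[
X=\sum_j(b_j-g_j),\quad Y=(1+\theta)\sum_jy_j,\quad
R=\sum_j(g_j-h_j),\quad B=\sum_jb_j^+ .
\]
Changing the order of summation gives $X=\sum_j(b_j-m\Delta_j)$. From
$w(1-mD_j)=D_j$ and (\ref{inc}) we get $w(b_j-m\Delta_j)=\xi_j+\lambda_j$, so
that $wX=H_{N+1}$. By the martingale property,
\begin{align}
\Phi={}&\sum_j\av{\ell(p_j-1)+(1+\theta)y_jH_j}+\frac12\E(XwX)\nonumber\\
&+\E([R+B]wX)+\frac12\E([Y+R+B]w[Y+R+B]).\label{id}
\end{align}
We also introduce
\[
J=\sum_j\av{\ell(-h_j^\circ)}+\frac12\E(XwX),\qquad
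\zeta_i=H_i+\ln(1-h_i^\circ)+\frac12\sum_{j<i}\sigma_j .
\]
Call a quantity {\it negligible} if, for every $\kappa>0$ and every rule, its
modulus is at most $\kappa\sum_j\Gamma_j+C_\kappa{\cal E}_N$. The following
statement is proved in the Appendix.

\head{Lemma.} {\it The quantities $\E(RuR)$, $\E([R+B]wX)$,
$\sum_j\av{\zeta_j^2e^{4|\zeta_j|/\eta}}$ and $J-F_1-F_2$ are negligible.}

\head{Upper bound.} Choose $p_j=1-h_j^\circ$ recursively. Then $y_j$,
$\Gamma_j$ and $B$ vanish, and (\ref{id}) gives
$\Phi\le J+\E(RwX)+\frac12\E(RuR)$. By the Lemma,
$F\le F_1+F_2+C{\cal E}_N$.

\head{Lower bound.} Now let the rule be arbitrary. Expand $\ell$ about
$-h_j^\circ$ with the increment $v=(1+\theta)y_j$. The Taylor remainder is
\[
\int_0^v\frac{(v-s)\,ds}{1-h_j^\circ+s}\ge
\int_0^v\frac{(v-s)\,ds}{1+\theta+s}=(1+\theta)\ell(y_j).
\]
Consequently
\begin{equation}\label{breg}
\ell(p_j-1)\ge\ell(-h_j^\circ)
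+(1+\theta)\big[y_j\ln(1-h_j^\circ)+\ell(y_j)\big].
\end{equation}
Since $|w_k|\le u_k$, the Schwarz inequality gives, for any $Q$,
\begin{equation}\label{cs}
\frac12([Y+Q]w[Y+Q])\ge\frac12(Y[w-\eta u]Y)-\frac1\eta(QuQ).
\end{equation}
We apply (\ref{S}) to $N^{-1}\sum_jy_j$ and use the convexity of $\ell$:
\begin{equation}\label{coer}
\frac12(Y[w-\eta u]Y)\ge-(1+\theta)^2(1-\eta)\sum_j\int\ell(y_j).
\end{equation}
Insert (\ref{breg})--(\ref{coer}), with $Q=R+B$, into (\ref{id}). Using
$(1+\theta)(1-\eta)\le1-\eta/2$ and $\int y_j=0$, we obtain
\[
\Phi\ge J+(1+\theta)\sum_j\Big\langle\frac\eta2\ell(y_j)+y_j\zeta_j\Big\rangle
+\E([R+B]wX)-\frac2\eta\E\big[(RuR)+(BuB)\big].
\]
The Legendre transform of $\ell$ is $e^t-1-t\le\frac12t^2e^{|t|}$. Hence
$\frac\eta4\ell(y)+y\zeta\ge-\frac2\eta\zeta^2e^{4|\zeta|/\eta}$. The
orthogonality of the $b_j^+$ and (\ref{alpha}) give
$\frac2\eta\E(BuB)\le\frac{2\bar\eps}{\eta}\sum_j\alpha_j
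\le\frac\eta8\sum_j\Gamma_j$. By the Lemma,
\[
\Phi\ge F_1+F_2+\Big(\frac\eta8-\kappa\Big)\sum_j\Gamma_j-C_\kappa{\cal E}_N .
\]
The choice $\kappa=\eta/8$ completes the proof of Theorem 2.

\head{Thermodynamic limit.} We have
\[
-\ln Z=F+\frac{\beta N(N-1)}{2|\Lambda|}\tilde V(0)-\frac N2w(0),\qquad
\omega=O(|\Lambda|^{-1}).
\]
Divide (\ref{fin}) by $|\Lambda|$. By (\ref{lin}) and the decay of $\tilde U$, the
Riemann sums converge, and (\ref{main}) follows. For $\eps\le1$ we take
$\bar\eps=2$ and obtain (\ref{main2}), since $|f_2|\le n\eps^2/\eta^3$.

For $\eps>1$ crude bounds suffice. The rule $p_j=1$ gives $F\le N\eps_0/2$. For
any rule, (\ref{cs}) with $Y=\sum_j(p_j-1)$ and $Q=\sum_j(\delta_{x_j}-p_j)$,
followed by (\ref{S}), gives $\Phi\ge-N\eps_0/\eta$. Thus
$|f-f_G|\le C(\eta)n\eps$, and (\ref{main2}) follows again. Theorem 1 is proved.

\head{Domain of validity.} Let $n_*$ be the mean-field transition density, that
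is, the supremum of the densities at which (\ref{S}) holds with $\eta=0$ in all
boxes. Suppose that, on $\mathbb R^\nu$, $V$ is superstable \cite{Rue} and that
$V$ and $U$ are $O(|x|^{-\nu'})$ with $\nu'>\nu$.

{\it Then for each $n<n_*$ there is an $\eta>0$ for which (\ref{S}) holds in all
boxes at all densities up to $n$.}

To prove this, write $Q_V=\sum_k\tilde V(k)|y_k|^2$. By superstability,
$V'=V-\eta_0U$ is stable for small $\eta_0>0$. Averaging the stability inequality
over many independent points shows that $Q_{V'}$ is nonnegative on nonnegative
functions. (For periodic functions, restrict to large cubes.) Split
$y=y'+y''$ with $y'=\min(y,1)$ and $y''\ge0$. Then
\[
Q_{V'}\ge-\|V'\|_{L^1(\mathbb R^\nu)}\int(y'^2+2y'')\ge-c\int\ell(y).
\]
For $n<n'<n_*$ we also have $Q_V\ge-(2/\beta n')\int\ell(y)$. Since
$V-t\eta_0U=(1-t)V+tV'$, condition (\ref{S}) holds with $\eta=t\eta_0$ for small
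$t$.

For the Kac potentials $\gamma^\nu V(\gamma x)$, neither $n_*$ nor $\eta$ depends
on $\gamma$. Theorem 1 then gives, for all $n<n_*$,
\[
f=f_G+\gamma^{2\nu}f_2|_{\gamma=1}+O(\gamma^{3\nu}).
\]
If $\tilde V\ge0$ and $\tilde V(0)>0$, then $f_2>0$, so the second bound in
(\ref{main2}) has the optimal order. The threshold $n_*$ is optimal too. For
$n>n_*$, take in (\ref{var}) $p_j=1+y(\gamma x)$, where $y$ is a periodic profile
violating (\ref{S}) at $\eta=0$. In commensurate boxes this gives
$f\le\frac12\beta n^2\tilde V(0)-c$ with $c>0$ independent of $\gamma$. But
$f_G+f_2$, if it is still defined, tends to $\frac12\beta n^2\tilde V(0)$ as
$\gamma\to0$.

\head{High density.} If $\tilde V=\tilde U\ge0$, the constant in (\ref{main}) is
the same at all densities, so the coupling need not be weak. For the Gaussian
core, $\eps(r)=O(r^{-1}\ln^{\nu/2}r)$. At every temperature the error is therefore
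bounded uniformly in $n$, while the logarithmic term of (\ref{fG}) diverges. For
$V=e^{-|x|}$ in three dimensions, $\eps(r)=O(r^{-1/4})$. The logarithmic term is
then of order $n^{3/4}$, the term $f_2$ is of order $n^{1/2}$, and the remainder
is $O(n^{1/4})$.

\head{Structure factor and pressure.} Let
$S(k)=N^{-1}\E|\sum_je^{ikx_j}|^2$ in the Gibbs measure, and let
$\beta P=\partial\ln(|\Lambda|^NZ)/\partial|\Lambda|$. Put
${\cal E}'={\cal E}+[n\eps(n){\cal E}]^{1/2}\le(1+\eps)n\eps^2$.

\head{Corollary 1.} {\it Under the conditions of Theorem 1,
\begin{equation}\label{sf}
\limsup\frac n{|\Lambda|}\sum_{k\ne0}\beta\tilde U(k)
\Big|S(k)-\frac1{1+n\beta\tilde V(k)}\Big|\le C(\eta,\bar\eps)\,{\cal E}'.
\end{equation}
If also $\tilde V\in C^1$ and $|k\cdot\nabla\tilde V|\le\nu c_0\tilde U$, then
$\limsup\beta|P-P_G|\le(1+c_0)C(\eta,\bar\eps){\cal E}'$, where
\begin{equation}\label{eos}
\beta P_G=n+\frac{\beta n^2}2\tilde V(0)
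+\frac12\int\dk\big[n\tilde{\cal D}_n-\ln(1+n\beta\tilde V)\big].
\end{equation}}

To prove this, let $s_k$ be the sign of $(1+Nw_k)^{-1}-S(k)$, and let
$w'_k=w_k+ts_ku_k$ with $0<t\le\eta/4$. Theorem 2 applies to $w'$ with majorant
$2u$ and margin $\eta/4$. Jensen's inequality and (\ref{lin}) give
\begin{gather*}
F(w')-F(w)\le\frac{tN}2\sum_ks_ku_kS(k),\qquad
|F_2(w')-F_2(w)|\le CtN\eps_N^2,\\
F_1(w')-F_1(w)\ge\frac{tN}2\sum_k\frac{s_ku_k}{1+Nw_k}-Ct^2N\eps_N .
\end{gather*}
So the left side of (\ref{sf}) is at most
$C[tn\eps(n)+n\eps(n)^2+{\cal E}/t]$. Since $n\eps(n)^3\le{\cal E}$, the choice
$t=\min\{\eta/4,[{\cal E}/n\eps(n)]^{1/2}\}$ proves (\ref{sf}). Rescaling the
coordinates in $Z$ gives
\[
\beta P=n+\frac{\beta n^2}2\tilde V(0)+\frac{\beta n}{2|\Lambda|}
\sum_{k\ne0}\Big(\tilde V+\frac{k\cdot\nabla\tilde V}\nu\Big)[S(k)-1]+o(1).
\]
We insert (\ref{sf}) and integrate by parts in $k$, which yields (\ref{eos}).

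\head{The average sign.} For $\tilde V=\tilde U\ge0$ we have
$e^{-F}=\E I^N$, where $I=\int e^{i\phi}$ and $\phi$ is a centered Gaussian field
of covariance $w$. The average sign of this functional integral is
$\Sigma=\E I^N/\E|I|^N$.

\head{Corollary 2.} {\it For $\tilde V=\tilde U\ge0$ and even $N$, every limit
point of $-|\Lambda|^{-1}\ln\Sigma$ lies within $C(\bar\eps){\cal E}$ of $f_2$.}

Indeed, apply Theorem 2 on $\Lambda\times\{\pm1\}$ to the kernel $ss'w(x-x')$. It
has the same $F_1$ and ${\cal E}_N$, and its $F_2$ vanishes. Its partition
function is $\E({\rm Re}\,I)^N$. This lies between $\E|I|^N/(N+1)$ and
$\E|I|^N$, because all the terms $\E I^l\bar I^{N-l}$ of the binomial expansion
are positive. Comparison with (\ref{fin}) proves the claim.

The two-field representation of \cite{Bol} behaves differently. There
$I=\int e^{i\phi+\psi}$, with independent fields of covariances $\beta V_1$ and
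$\beta V_2$. For even $N$, $\E|I|^N$ is the partition function of a neutral system
with potential $ss'V_1-V_2$, self-energies included. If $V_2(0)>0$, confining all
particles to a small ball shows that it is at least
$(c/|\Lambda|)^Ne^{cN^2}$. Under (\ref{S}), $\E I^N\le e^{O(N)}$. Hence
$\Sigma\le e^{-cN^2/2}$ for large even $N$.

\section{Summary}

For a bounded potential the procedure has two steps. One first checks the
mean-field condition (\ref{S}), which is automatic when $\tilde V\ge0$. One then
evaluates (\ref{fG}) and (\ref{f2}). Their sum gives the free energy per particle
up to $C\eps^3$, and (\ref{eos}) gives $\beta P/n$ up to $C\eps^2$. For positive
definite potentials the same term $f_2$ governs the decay of the average sign.
With attraction, the two-field integral has a severe sign problem, although its
Gaussian value is accurate.

The constants are not optimized and are too large for numerical error bars. Hard
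cores, unbounded potentials and densities above $n_*$ are not covered.

\section{Appendix}

Here we prove the Lemma. Powers of kernels are pointwise, $*$ is convolution,
$\|\cdot\|$ is the operator norm on $L^2$, and $\|a\|_p=\av{|a|^p}^{1/p}$. Norms
marked $L^p$ involve no expectation. We drop the index $j$ when only one step is
involved.

\subsection{Size of the fields}

By (\ref{lin}), $|D_{[s],k}|\le u_k/\eta(1+su_k)$. Comparing sums over $m$ with
integrals, we obtain
\begin{equation}\label{D}
\begin{gathered}
\sup|D|\le d/\eta,\qquad m\|D\|\le1/\eta,\qquad m\sigma\le d/\eta^2,\qquad
\|D\|\le\omega/\eta,\\
\sum_{j<i}\sigma_j\le d_i/\eta^2,\qquad \sum_j\|D_j\|^2\le C\omega .
\end{gathered}
\end{equation}
For a function $a$, let $L_a(x,z)=m\int dx'\,D(x-x')a(x')D(x'-z)$. This kernel is
symmetric, and
\begin{equation}\label{L}
\sup|L_a|\le m\sigma\sup|a|,\qquad
\int dz\,L_a(x,z)^2\le\eta^{-2}(D^2*a^2)(x).
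\end{equation}
We have $\lambda=L_hb$, and $b$ has total variation at most 2. Hence
$|\Delta|\le6d/\eta^2$ as long as $|h|\le1$. By induction
$|h_j|\le\eta/4=\theta/2$ for all $j$. Since
$\E_j(\int a\,db)^2\le A\int a^2$ for any $a$ known before step $j$,
\begin{equation}\label{jump}
|\xi|+|\lambda|\le Cd,\qquad \E_j\xi^2\le C\sigma,\qquad
\E_j\lambda^2\le C\,D^2*h^2\le C\sigma .
\end{equation}

Let $Z$ be a sum of martingale differences bounded by $a$, whose conditional
variances add up to $v$. Then $\E Z^4\le C(\E v^2+a^4)$ \cite{Bur}. If
$v\le v_0$ surely, then $\E e^{tZ}\le\exp(\frac12v_0t^2e^{|t|a})$ \cite{Fre}.
Put $G_i=\sum_{j<i}\xi_j$. By (\ref{D}) and (\ref{jump}),
\begin{equation}\label{exp}
\big\langle e^{t|Z_i|/\sqrt{d_i}}\big\rangle\le C_t,\qquad
\|Z_i\|_p\le C_p\sqrt{d_i},\qquad Z=G,\ g,\ h,\ H .
\end{equation}
It follows that $\av{1-\chi_i}\le C_pd_i^{\,p}$ for every $p$. Once $\chi(x)$
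vanishes it stays zero, so $g_i=h_i$ wherever $\chi_i=1$. Further,
$G_i-g_i=\sum_{j<i}(h_j\xi_j-\lambda_j)$, and the conditional variances of these
terms are at most $C(\sigma h^2+D^2*h^2)$. H\"older's inequality and the fourth
moment bound now give
\begin{equation}\label{close}
\av{1-\chi_i}+\|g_i-h_i\|_4\le Cd_i^3,\qquad \|h_i-G_i\|_4\le Cd_i .
\end{equation}

We can write $\Delta=Kb$ with the operator $K=D-(1-mD)hD$, for which
$\|K\|\le C\|D\|$. The function $\mu=Dq$ obeys $\|\mu\|_{L^2}\le C\|D\|$ and
$\sup|\mu|\le C\sigma^{1/2}$. Therefore
\begin{equation}\label{fs}
\E\Big(\int h_i\Big)^2\le A\sum_j\E\|K_j\|^2\le C\omega,\qquad
\sum_j\sup\|\mu_j^2\|_{L^2}\le C\omega^{1/2},
\end{equation}
where the supremum is over configurations.

The dependence on the rule will enter through
\[
\tau_j^2=\|q_j-1+h_j\|_2^2+\alpha_j,\qquad
\Theta_i=\sum_{j<i}\sigma_j\tau_j^2 .
\]
Clearly $\tau\le C$ and $\|q-1\|_2\le\tau+C\sqrt d$. Where $p\le A$, we have
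$q-1+h=(1+\theta)y+\int h$ and $y^2\le C\ell(y)$. Where $p>A$, we have
$|q-1+h|\le2$ and $\ell(y)\ge1$. So $\tau_j^2\le C(\Gamma_j+\omega)$. Put
\[
\varrho_j=d_j^3+d_j^{3/2}\tau_j+d_j\tau_j^2+\Theta_j+\omega^{1/2}.
\]
Then $\sum_j\varrho_j$ is negligible. Indeed,
$\sum_i\Theta_i=\sum_jm\sigma_j\tau_j^2\le C\sum_jd_j\tau_j^2$, and
$d^{3/2}\tau+d\tau^2\le\kappa\tau^2+C_\kappa d^3$. For the term $d\tau^2$, treat
small and large $d$ separately and use $\tau\le C$. It remains to bound each
quantity in the Lemma by $C\sum_j\varrho_j$.

\subsection{The remainders}

We have $R=\sum_j(1-\chi_j)mK_jb_j$ and $\|mK_j\|\le C$. By orthogonality,
\[
\E(RuR)\le A\sum_j\E\|u^{1/2}(1-\chi_j)mK_j\|_{\rm HS}^2
\le Cu(0)\sum_j\av{1-\chi_j}\le C\sum_jd_j^3 ,
\]
where HS denotes the Hilbert--Schmidt norm. Since $wX=H_{N+1}$,
\begin{align*}
|\E(RwX)|&=\Big|\sum_j\av{(g_j-h_j)H_j}\Big|\le C\sum_jd_j^3,\\
|\E(BwX)|&=\Big|\sum_j\E\int(\xi_j+\lambda_j)\,db_j^+\Big|
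\le C\sum_jd_j\alpha_j .
\end{align*}

We turn to $\zeta_i$. All sums in this paragraph run over $j<i$. We expand the
logarithm and use $H_i=g_i+\sum h_j\xi_j$,
$G_i^2=\sum(2G_j\xi_j+\xi_j^2)$ and $\E_j\xi^2=D^2*q-\mu^2$. This gives
\begin{align*}
\zeta_i={}&(g_i-h_i)+\frac12(G_i^2-h_i^2)+\sum(h_j-G_j)\xi_j
-\frac12\sum(\xi_j^2-\E_j\xi_j^2)\\
&-\frac12\sum\big[D_j^2*(q_j-1)-\mu_j^2\big]
+O\Big(|h_i|^3+\Big|\int h_i\Big|\Big).
\end{align*}
Each term of the first line has squared 2-norm $O(d_i^3)$. For the first two this
follows from (\ref{exp}) and (\ref{close}). The other two are orthogonal sums,
with squared norms at most $C\sum\sigma_jd_j^2$. In the second line we use
$\|D^2*(q-1)\|_2\le\sigma(\tau+C\sqrt d)$ and (\ref{fs}). Thus
$\|\zeta_i\|_2^2\le C(d_i^3+\Theta_i+\omega)$. By (\ref{exp}),
\[
\av{\zeta_i^2e^{4|\zeta_i|/\eta}}\le C\av{\zeta_i^2}
+\av{\zeta_i^6e^{4|\zeta_i|/\eta}}\le C\varrho_i .
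\]

\subsection{Second and third moments}

Let $W$ be a fixed even convolution kernel. Let $T$ be a fixed trilinear form on
$L^3$, of norm $\|T\|$. We claim that
\begin{align}
\Big|\E(h_iWh_i)-\int W\,(D_i-D_{[N]})\Big|
&\le C\|W\|(d_i^2+\Theta_i+\omega^{1/2}),\label{two}\\
|\E T(h_i,h_i,h_i)|&\le C\|T\|(d_i^2+\Theta_i+\omega^{1/2}).\label{three}
\end{align}

By (\ref{close}) we may replace $h$ by $g$ in (\ref{two}). The covariance of $g_i$
is $\sum_{j<i}\E[KqK^*-Kq\otimes Kq]$, where $q$ acts by multiplication in the
first term. The rank-one terms have total trace $O(\omega)$. Write $K=D-K'$ with
$K'=(1-mD)hD$. Then $\E K'D=0$, because $\E h(x)=0$. Since
$\|aD\|_{\rm HS}=\sigma^{1/2}\|a\|_{L^2}$, the operators $K'(q-1)D$ and
$K'qK'^*$ have mean trace norm at most $C\sigma(d+\tau^2)$. Finally, $\E DqD$ has
the diagonal elements $(1-\alpha)D_k^2$ in the Fourier basis. Hence
\[
\sum_k\Big|\E|g_{i,k}|^2-\sum_{j<i}D_{j,k}^2\Big|\le C(d_i^2+\Theta_i+\omega).
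\]
The function $D_{[s],k}^2=-\partial_sD_{[s],k}$ is monotone in $s$. So the inner
sum equals $D_{i,k}-D_{[N],k}+O(u_k^2)$. As $\sum_ku_k^2\le C\omega$, this proves
(\ref{two}).

In (\ref{three}) we may symmetrize $T$ and, by (\ref{exp}) and (\ref{close}),
replace $h$ by $G$. Then
\[
\E T(G_i,G_i,G_i)=\sum_{j<i}\E\big[3T(G_j,\xi_j,\xi_j)
+T(\xi_j,\xi_j,\xi_j)\big].
\]
The last term is at most $C\|T\|d_j\sigma_j$ by (\ref{jump}). With
$D^{(z)}(x)=D(x-z)$,
\[
\E_jT(G,\xi,\xi)=\int dz\,q(z)\,T(G,D^{(z)},D^{(z)})-T(G,\mu,\mu).
\]
The terms with $\mu$ are controlled by (\ref{fs}). Since $\E G=0$, we may replace
$q$ by $q-1$ under the full expectation. Let $a$ be the positive or the negative
part of $q-1$. Let $\psi$ be an auxiliary centered Gaussian field of covariance
$DaD$. The integral with weight $a$ is the average of $T(G,\psi,\psi)$ over
$\psi$. As $\psi(x)$ has variance $(D^2*a)(x)$, this average is at most
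$C\|T\|\sigma\|G\|_{L^3}\|a\|_{L^{3/2}}$ in modulus. Its mean is therefore at most
$C\|T\|\sigma(d+\tau^2)$. Summation over $j<i$ proves (\ref{three}).

\subsection{The two-loop term}

Completing the square, we find
\[
([b-m\Delta]w[b-m\Delta])=(bDb)+m\int(h^2\xi^2-h\xi\lambda-\Delta^2).
\]
The means of the left sides add up to $\E(XwX)$. Here
$\E(bDb)=(1-\alpha)D(0)-\E(qDq)=D(0)+O(\varrho)$.

In the first term of $J$ we replace $h^\circ$ by $h$, at the cost
$O(N\omega^{1/2})$. We telescope in $j$ and use Taylor's formula. The linear term
has zero mean, so
\[
\sum_i\av{\ell(-h_i)}=\sum_jm\Big\langle\frac{\chi\Delta^2}{2(1-h)}
+\frac{\chi\Delta^3}{6(1-h)^2}+O(\Delta^4)\Big\rangle .
\]
By (\ref{jump})--(\ref{close}), each of $m\av{\Delta^4}$,
$m\av{(1-\chi)\Delta^2}$, $m\av{h^2\lambda^2}$ and $md\av{\lambda^2}$ is $O(d^3)$.
We insert $\Delta=(1-h)\xi+\lambda$ and discard such terms:
\begin{equation}\label{J}
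J=\sum_j\Big[\frac{D(0)}2+m\Big\langle\frac h2(\xi^2+\xi\lambda+\lambda^2)
+\frac{1-h}6\xi^3+\frac12\xi^2\lambda\Big\rangle+O(\varrho_j)\Big].
\end{equation}

The conditional moments of $\xi$ and $\lambda$ are centered moments of $D(x-z)$
and $L_h(x,z)$ with the weight $q(z)$. The subtracted means have $L^2$ norm at
most $C\|D\|$. Omitting them in (\ref{J}) costs
$Cm(\|D\|^2+\sigma\|D\|)\le C\omega$. The middle term of (\ref{J}) then becomes
$\av{q\,(\pi_0+\pi_1+\pi_1'+\pi_2+\pi_3)}$. In the following integrals over $x$,
$D$ stands for $D(x-z)$ and $L$ for $L_h(x,z)$:
\begin{gather*}
\pi_0=\frac m6\int D^3,\qquad \pi_1(z)=\frac m2\int hD^2,\qquad
\pi_1'(z)=\frac m6\int(3D^2L-hD^3),\\
\pi_2(z)=\frac m2\int hDL,\qquad \pi_3(z)=\frac m2\int hL^2 .
\end{gather*}
From (\ref{D}), (\ref{L}) and (\ref{exp}) we have
\[
|\pi_0|\le Cd^2,\quad \|\pi_1\|_2\le Cd^{3/2},\quad
\|\pi_1'\|_2\le Cd^{5/2},\quad \|\pi_2\|_2\le Cd^2 .
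\]
Using (\ref{L}) in each of the two variables, we also have
\[
|\av{(q-1)\pi_3}|\le Cm\big\langle[h^2+(q-1)^2]\,(D^2*h^2)\big\rangle
\le C(d^3+d\tau^2).
\]
The functions $\pi_1$ and $\pi_1'$ are linear in $h$ and have zero mean, and
$\av{q-1}=-\alpha$. In $\av{(q-1)(\pi_1+\pi_2)}$ we replace $q-1$ by $-h$, at the
cost $Cd^{3/2}\tau$. Up to $O(\varrho)$ we are left with
\[
\pi_0+\av{\pi_2-h\pi_1}+\av{\pi_3-h\pi_2}.
\]

The last average is $\E T(h,h,h)$ for a trilinear form which, by (\ref{L}), obeys
\[
|T(a_1,a_2,a_3)|\le Cm\int|a_1|(D^2*a_2^2)^{1/2}(D^2*a_3^2)^{1/2}
\le Cd\prod_l\|a_l\|_{L^3}.
\]
It is $O(\varrho)$ by (\ref{three}). The middle average is $\E(hWh)$ with
$W=\frac m2[mD\,(D*D)-D^2]$, and $\|W\|\le\int|W|\le Cd$. Now (\ref{two}) gives
$J=\sum_{m=0}^{N-1}\Psi(m)+O(\sum_j\varrho_j)$, where, with $D=D_{[s]}$,
\[
\Psi(s)=\frac{D(0)}2+\frac s6\int D^3
+\frac s2\int(D-D_{[N]})\big[sD\,(D*D)-D^2\big].
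\]
In the Fourier representation of $\Psi$, each factor $s$ can be paired with its
own factor $D_k$, leaving two factors $D$ unpaired. We have $|sD_k|\le C$,
$|\partial_s(sD_k)|\le C\omega$ and $|\partial_sD_k|\le C\omega|D_k|$. Hence
$|\Psi'|\le C\omega$, and the sum over $m$ equals
$\int_0^N\Psi\,ds+O(N\omega)$.

Finally, $\partial_sD=-D*D$ shows that $\Psi$ is a total derivative:
\[
\Psi(s)=\frac d{ds}\Big[\frac12\sum_k\ln(1+sw_k)
+s^2\int\Big(\frac{D_{[N]}D^2}4-\frac{D^3}6\Big)\Big].
\]
The bracket vanishes at $s=0$ and equals $F_1+F_2$ at $s=N$. The Lemma is proved.

\begin{thebibliography}{99}
\bibitem{EG} G. V. Efimov and G. Ganbold, Phys. Status Solidi B {\bf 168}, 165
(1991).
\bibitem{EN} G. V. Efimov and E. A. Nogovitsin, Physica A {\bf 234}, 506 (1996).
\bibitem{Bae} S. A. Baeurle, Phys. Rev. Lett. {\bf 89}, 080602 (2002).
\bibitem{Bol} D. Bolmatov, arXiv:0812.2608.
\bibitem{Fry} Y. Xiang and D. Frydel, arXiv:1704.06725.
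\bibitem{Lik} C. N. Likos, A. Lang, M. Watzlawek and H. L\"owen,
arXiv:cond-mat/0007089; A. A. Louis, P. G. Bolhuis and J.-P. Hansen,
arXiv:cond-mat/0007062.
\bibitem{HLSB} P. C. Hemmer, J. Math. Phys. {\bf 5}, 75 (1964); J. L. Lebowitz,
G. Stell and S. Baer, J. Math. Phys. {\bf 6}, 1282 (1965).
\bibitem{CPM} J.-M. Caillol, O. Patsahan and I. Mryglod, arXiv:cond-mat/0503213.
\bibitem{LP} J. L. Lebowitz and O. Penrose, J. Math. Phys. {\bf 7}, 98 (1966);
D. J. Gates and O. Penrose, Commun. Math. Phys. {\bf 15}, 255 (1969); {\bf 17},
194 (1970).
\bibitem{EA} R. Eldan, arXiv:1811.11530; F. Augeri, arXiv:1903.08021.
\bibitem{BFK} D. C. Brydges and P. Federbush, Commun. Math. Phys. {\bf 73}, 197
(1980); T. Kennedy, Commun. Math. Phys. {\bf 92}, 269 (1983).
\bibitem{Gob} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and
L. Schiller, arXiv:2606.28009.
\bibitem{BB} G. Ben Arous and M. Brunaud, Stochastics Stochastics Rep. {\bf 31},
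79 (1990).
\bibitem{DJ} M. Duerinckx and P.-E. Jabin, arXiv:2605.28979.
\bibitem{DGR} M. G. Delgadino, R. Gvalani and M. Rosenzweig, arXiv:2609.02743.
\bibitem{WZ} Z. Wang and X. Zhao, arXiv:2609.00867.
\bibitem{DE} P. Dupuis and R. S. Ellis, {\it A Weak Convergence Approach to the
Theory of Large Deviations} (Wiley, New York, 1997).
\bibitem{BG} N. Barashkov and M. Gubinelli, Duke Math. J. {\bf 169}, 3339 (2020).
\bibitem{Rue} D. Ruelle, Commun. Math. Phys. {\bf 18}, 127 (1970).
\bibitem{Bur} D. L. Burkholder, Ann. Probab. {\bf 1}, 19 (1973).
\bibitem{Fre} D. A. Freedman, Ann. Probab. {\bf 3}, 100 (1975).
\end{thebibliography}

\end{document}
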